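\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\A}{\bm{A}}
\newcommand{\C}{\bm{C}}
\newcommand{\cc}{\bm{c}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\GA}{\mathsf{GA}}
\newcommand{\RGA}{\mathsf{RGA}}
\newcommand{\RPA}{\mathsf{RPA}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\FL}{\mathrm{FL}(2^{\aleph_0})}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
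\newcommand{\wle}{\trianglelefteq}

\begin{document}

\title{$\Q$-universality in G\"odel logics with truth constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{G\"odel logic, truth constant, quasivariety, $\Q$-universality, structural completeness, well-quasi-order}

\begin{abstract}
Gispert, Hanikov\'a, Moraschini, and Stronkowski asked whether the variety of rational G\"odel algebras is $\Q$-universal. We show that it is. More generally, we prove a dichotomy for all varieties of G\"odel algebras with any countable set of truth constants. Such a variety is either $\Q$-universal or has only countably many subquasivarieties, each finitely axiomatizable relative to it, and a simple condition on its chains decides which case occurs. In particular, every variety of rational G\"odel algebras is primitive or $\Q$-universal, and two is the least number of new constants that makes G\"odel algebras $\Q$-universal. For both rational G\"odel logic and rational product logic, $\Q$-universality is already attained by a passively structurally complete extension.
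\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the effect of truth constants on the lattice of extensions of a many-valued logic. If the logic is algebraized by a quasivariety $\K$, that lattice is dual to the lattice of subquasivarieties of $\K$. The usual benchmark for its complexity is Sapir's notion of \emph{$\Q$-universality} \cite{Sa}, and the usual tool for establishing it is a criterion of Adams and Dziobiak \cite{AD}. For recent work on this notion in fragments of intuitionistic logic, see \cite{KS}.

G\"odel logic is far from $\Q$-universal: by a theorem of Dzik and Wro\'nski \cite{DW}, its extensions are all axiomatic, and they form a countable chain. Gispert, Hanikov\'a, Moraschini, and Stronkowski \cite{GHMS} studied what happens to G\"odel logic and product logic when a constant is added for each rational in $[0,1]$. They proved that the variety $\RPA$ of rational product algebras is $\Q$-universal. For the variety $\RGA$ of rational G\"odel algebras, they described the subvarieties and found uncountable chains and antichains of subquasivarieties, but left $\Q$-universality open. We are not aware of later progress on this problem.

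We solve it affirmatively and determine the exact scope of the phenomenon. Following \cite{EGGN}, we allow any countable set $C\subseteq[0,1]$ of constants, and we consider any variety $\V$ of G\"odel algebras with these constants. It turns out that $\V$ is $\Q$-universal precisely when its chains can have arbitrarily many elements below two distinct constants different from $1$. In all other cases, every subquasivariety of $\V$ is finitely axiomatizable relative to $\V$. Thus, a variety of rational G\"odel algebras is $\Q$-universal unless it identifies all the new constants with $1$. Moreover, two new constants suffice for $\Q$-universality, while one leaves only countably many quasivarieties.

The proof for $\RPA$ in \cite{GHMS} uses square roots of primes to encode arbitrary union-closed families of finite sets. G\"odel chains offer no such arithmetic. Instead, we glue chains along initial segments. This encodes only the families that are also closed under initial segments, and we show that these suffice.

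Sections \ref{S:quasi} and \ref{S:godel} fix the terminology. Section \ref{S:main} states the dichotomy (Theorem \ref{T:main}) and derives its consequences. Section \ref{S:crit} contains our criterion for $\Q$-universality, which is applied to infinitely many constants in Section \ref{S:inf} and to finitely many in Section \ref{S:fin}. The problem of \cite{GHMS} is settled by Sections \ref{S:crit} and \ref{S:inf} alone. Section \ref{S:shallow} proves the other half of the dichotomy by a well-quasi-ordering argument. In Section \ref{S:psc}, the $\Q$-universality of both $\RGA$ and $\RPA$ is strengthened so as to be witnessed by a passively structurally complete logic.

\section{Quasivarieties and logics}\label{S:quasi}

Our reference for quasivarieties is \cite{Go}. We write $\mathbb{Q}(\K)$ for the quasivariety generated by a class $\K$, and $\Q(\K)$ for the lattice of subquasivarieties of a quasivariety $\K$. A variety is \emph{primitive} if all its subquasivarieties are varieties.

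A quasivariety $\K$ is \emph{$\Q$-universal} if, for each quasivariety $\M$ in a finite language, $\Q(\M)$ is a homomorphic image of a sublattice of $\Q(\K)$. As in \cite{GHMS}, the language of $\K$ may be infinite. If $\K$ is $\Q$-universal, then $\Q(\K)$ is uncountable \cite[Prop.~2.3]{GHMS}.

Let $\FL$ be the free lattice on continuum many generators. Each $\Q(\M)$ as above has at most $2^{\aleph_0}$ elements, so it is a homomorphic image of $\FL$. Hence $\K$ is $\Q$-universal whenever $\FL$ embeds into $\Q(\K)$.

By a logic we mean a finitary, substitution invariant consequence relation. When a logic is algebraized by $\K$ \cite{BP}, its extensions correspond, in an order reversing way, to the members of $\Q(\K)$. A rule is \emph{passive} if no substitution turns all its premises into theorems. A logic is \emph{passively structurally complete} (PSC) if all its passive rules are derivable.

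\section{G\"odel algebras with constants}\label{S:godel}

A \emph{G\"odel algebra} is a Heyting algebra satisfying $(x\to y)\lor(y\to x)\approx 1$. In a G\"odel chain, $a\to b$ is $1$ if $a\leq b$, and is $b$ otherwise. Throughout, $C$ is a countable set with $\{0,1\}\subseteq C\subseteq[0,1]$.

\begin{Definition}
$\GA_C$ is the variety of G\"odel algebras with constants $\cc_q$, for $q\in C$, that satisfy $\cc_0\approx 0$, $\cc_1\approx 1$ and, for $p<q$ in $C$,
\[
\cc_p\land\cc_q\approx\cc_p\qquad\text{and}\qquad \cc_q\to\cc_p\approx\cc_p .
\]
\end{Definition}

When $C$ consists of all rationals in $[0,1]$, this is the variety $\RGA$, which algebraizes rational G\"odel logic $\mathbf{RG}$.

For a downset $D$ of $C\smallsetminus\{1\}$, let $\C_D$ be the chain $D\cup\{1\}$ in which $\cc_q$ is $q$ for $q\in D$ and is $1$ otherwise. These are the zero-generated members of $\GA_C$, up to isomorphism. If $E\subseteq D$, then sending $D\smallsetminus E$ to $1$ gives a homomorphism from $\C_D$ onto $\C_E$. For a variety $\V\subseteq\GA_C$, put
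\[
D(\V)\coloneqq\{q\in C:\V\nvDash\cc_q\approx 1\}.
\]
Taking a quotient of a zero-generated subalgebra, we obtain
\begin{equation}\label{E:live}
\C_{C\cap[0,q]}\in\V\quad\text{for every } q\in D(\V).
\end{equation}

Suppose now that $\V$ is nontrivial and that $D(\V)$ is finite, with elements $0=q_0<\dots<q_k$. The other constants all denote $1$, so we may assume that $C=\{q_0,\dots,q_k,1\}$. Since G\"odel algebras are locally finite \cite{Ho}, so is $\V$. We describe its finite members by Esakia duality \cite{Es}.

A \emph{forest} is a finite poset $F$ whose principal downsets $\dn t$ are chains, together with a labelling $\ell\colon F\to\{0,\dots,k\}$. We require that the roots (minimal points) have label $0$ and that each child (upper cover) of a point $t$ has label $\ell(t)$ or $\ell(t)+1$. A \emph{morphism} is a label preserving map $f$ with $f[\dn t]=\dn f(t)$ for all $t$. The last condition says that $f$ sends roots to roots, and sends each child of $t$ to $f(t)$ or to a child of $f(t)$.

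Let $F^*$ be the G\"odel algebra of downsets of $F$, with $\cc_{q_i}$ interpreted as $\{t:\ell(t)<i\}$. The requirement that labels are never skipped is the translation of the axioms $\cc_q\to\cc_p\approx\cc_p$. Hence the algebras $F^*$ are, up to isomorphism, the finite members of $\GA_C$. The homomorphisms $F^*\to G^*$ are exactly the maps $f^{-1}$ for morphisms $f\colon G\to F$. In particular, downsets of $F$ give quotients of $F^*$, and morphic images of $F$ give subalgebras. If $F$ is the union of downsets $G_i$, then $F^*$ embeds into $\prod_i G_i^*$.

\section{Extensions of G\"odel logic with constants}\label{S:main}

Without constants, the variety of G\"odel algebras is primitive \cite{DW}. With constants, the dividing line is the following.

\begin{Definition}
A variety $\V\subseteq\GA_C$ is \emph{shallow} if there is $N\in\omega$ with this property: whenever $\A\in\V$ is a chain and $p<q$ are elements of $C$ with $\cc_q^{\A}\neq 1$, at most $N$ elements of $\A$ lie strictly below $\cc_p^{\A}$.
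\end{Definition}

\begin{Theorem}\label{T:main}
For a variety $\V\subseteq\GA_C$, the following conditions are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\V$ is not shallow;
\item $\FL$ embeds into $\Q(\V)$;
\item $\V$ is $\Q$-universal;
\item $\Q(\V)$ is uncountable;
\item some subquasivariety of $\V$ is not finitely axiomatizable relative to $\V$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{C:RGA}
$\RGA$ is $\Q$-universal. So is each of its subvarieties in which $\cc_q\approx 1$ fails for some $q>0$, and the remaining subvarieties are primitive. In particular, the lattice of extensions of $\mathbf{RG}$ satisfies no nontrivial lattice equation.
\end{Corollary}

\begin{Corollary}\label{C:two}
$\GA_C$ is $\Q$-universal if and only if $C\cap(0,1)$ has at least two elements. Otherwise, all its subquasivarieties are finitely axiomatizable.
\end{Corollary}

We first derive these statements from Theorems \ref{T:inf}, \ref{T:fin}, and \ref{T:shallow}, which are proved later.

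\begin{proof}[Proof of Theorem \ref{T:main}]
(i)$\Rightarrow$(ii): If $D(\V)$ is infinite, use \eqref{E:live} and Theorem \ref{T:inf}. Otherwise, use Theorem \ref{T:fin}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) were noted in Section \ref{S:quasi}, and (iv)$\Rightarrow$(v) holds because the language is countable. Finally, (v)$\Rightarrow$(i) is Theorem \ref{T:shallow}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:RGA}]
If $0<q\in D(\V)$, the chain in \eqref{E:live} has infinitely many elements below $\cc_{q/2}$. So $\V$ is not shallow. If there is no such $q$, then $\V$ is term-equivalent to a variety of G\"odel algebras, and is primitive by \cite{DW}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:two}]
If $0<p<q<1$ in $C$, we can insert any finite number of new elements just below $p$ in the chain $C$. So $\GA_C$ is not shallow. If there are no such $p$ and $q$, then $\GA_C$ is finitely axiomatizable and shallow, with $N=0$.
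\end{proof}

\section{A criterion for $\Q$-universality}\label{S:crit}

Write $[d]\coloneqq\{1,\dots,d\}$. The \emph{initial segments} of $X\subseteq[d]$ are the sets $X\cap[r]$ with $0\leq r\leq d$.

A \emph{test} $\tau$ of length $d$ consists of a finite set of equations in variables $\vec x$, called its \emph{premises}, and of equations $\varepsilon_1(\vec x),\dots,\varepsilon_d(\vec x)$. The \emph{trace} of a solution $\vec a$ of the premises in an algebra $\A$ is the set $\{i\in[d]:\A\nvDash\varepsilon_i(\vec a)\}$. The sets that arise in this way are the \emph{$\tau$-traces} of $\A$.

The next criterion is modelled on that of Adams and Dziobiak \cite{AD}. The main difference is that (T3) tolerates initial segments.

\begin{Theorem}\label{T:crit}
Let $\K$ be a quasivariety. Suppose that for each $d\geq 1$ there are a test $\tau_d$ of length $d$ and algebras $\A_{d,X}\in\K$, for $X\subseteq[d]$, such that
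\begin{enumerate}[\normalfont(T1)]
\item $\A_{d,X\cup Y}$ embeds into $\A_{d,X}\times\A_{d,Y}$;
\item $X$ is a $\tau_d$-trace of $\A_{d,X}$;
\item if $Y$ is a nonempty $\tau_d$-trace of $\A_{e,X}$, then $e=d$ and $Y$ is an initial segment of $X$.
\end{enumerate}
Then $\FL$ embeds into $\Q(\K)$.
\end{Theorem}

For a finite join-semilattice $P$ with zero, let $\Sub(P)$ be the lattice of its subsemilattices containing zero. Meets are intersections, and $S\lor R=\{a\lor b:a\in S,\ b\in R\}$. Let $\Sub_d$ be this lattice for the semilattice of subsets of $[d]$ under union. The members of $\Sub_d$ that are closed under initial segments form a sublattice $\LL_d$. Note that $\LL_d$ is also a sublattice of $\LL_{d+1}$.

The first lemma is known (see \cite{Dz,AD,Ad}); we include a short proof.

\begin{Lemma}\label{L:sub}
A lattice inequality $s\leq t$ that fails in some lattice fails in some $\Sub_n$.
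\end{Lemma}

\begin{proof}
Fix a lattice $L$ with a least element $0$ and an evaluation $u\mapsto u^L$ of lattice terms with $s^L\nleq t^L$. A \emph{weighted semilattice} is a finite join-semilattice $P$ with zero and a map $\phi\colon P\to L$ such that $\phi(0)=0$ and $\phi(a\lor b)\leq\phi(a)\lor\phi(b)$. Evaluate terms in $\Sub(P)$ by setting $x^P\coloneqq\{a:\phi(a)\leq x^L\}$ for each variable $x$. Induction on $u$ gives two facts:
\begin{enumerate}[(a)]
\item if $a\in u^P$, then $\phi(a)\leq u^L$;
\item if $g\colon P\to P'$ preserves joins and zero and does not increase weights, then $g[u^P]\subseteq u^{P'}$.
\end{enumerate}

For each term $u$ we construct a weighted semilattice $P$ whose top $\top$ is nonzero, belongs to $u^P$, and has weight $u^L$. For a variable, take a two-element chain. Now let $P_1$ and $P_2$ serve for $u_1$ and $u_2$. For $u_1\lor u_2$, take $P_1\times P_2$ with $\phi(a_1,a_2)\coloneqq\phi_1(a_1)\lor\phi_2(a_2)$.

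For $u_1\land u_2$, take the same product and collapse the upset of all pairs with a top coordinate to one element $\top$, of weight $u_1^L\land u_2^L$. The condition on $\phi$ needs checking only when $a\lor b=\top$ and $a,b\neq\top$. Then $a_i\lor b_i$ is the top of $P_i$ for some $i$, so $\phi(\top)\leq u_i^L\leq\phi(a)\lor\phi(b)$.

In both cases, (b) applied to $a\mapsto(a,0)$ and $a\mapsto(0,a)$ shows that $\top\in u^P$. This completes the construction.

For $u=s$, fact (a) yields $\top\in s^P\smallsetminus t^P$. Finally, $a\mapsto\{b:a\nleq b\}$ embeds $P$ into its power set, so $\Sub(P)$ embeds into $\Sub_{|P|}$.
\end{proof}

\begin{Lemma}\label{L:init}
A lattice inequality $s\leq t$ that fails in some lattice fails in $\LL_d$ for all sufficiently large $d$.
\end{Lemma}

\begin{proof}
By Lemma \ref{L:sub}, there are an evaluation $u\mapsto u^\circ$ in some $\Sub_n$ and a set $Z_0\in s^\circ\smallsetminus t^\circ$. Let $j(u)$ be the number of join signs in $u$, and fix $N>(2n+1)^{j(t)}$. Cutting $[nN]$ into $N$ consecutive blocks, we view its subsets as sequences $(X_1,\dots,X_N)$ of subsets of $[n]$.

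For $S\in\Sub_n$ and $m\geq1$, let $S^{[m]}$ be the set of sequences $X_1\supseteq\dots\supseteq X_N$ in which every set occurring more than $m$ times belongs to $S$. This set grows with $m$, and $S^{[m]}\cap R^{[m]}=(S\cap R)^{[m]}$. Moreover,
\begin{equation}\label{E:join}
(X_k)_k\in S^{[m]}\text{ and }(Y_k)_k\in R^{[m]}\quad\text{imply}\quad(X_k\cup Y_k)_k\in(S\lor R)^{[(2n+1)m]}.
\end{equation}
Indeed, the pairs $(X_k,Y_k)$ decrease, so they take at most $2n+1$ values. A union that occurs more than $(2n+1)m$ times therefore comes from a pair that occurs more than $m$ times.

For a variable $x$, let $x^\bullet\in\LL_{nN}$ consist of all unions of initial segments of constant sequences $(Z,\dots,Z)$ with $Z\in x^\circ$. We check that $x^\bullet\subseteq(x^\circ)^{[1]}$. Take such a union $(X_k)_k$ and an index $k<N$. Let $W$ be the union of those $Z$ whose initial segment has a nonempty $(k+1)$-th term. Then $W\in x^\circ$ and $X_{k+1}\subseteq W\subseteq X_k$. So the sequence decreases, and its repeated terms lie in $x^\circ$.

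Extend $x\mapsto x^\bullet$ to an evaluation in $\LL_{nN}$. By induction on $u$, the family $u^\bullet$ contains every constant sequence with value in $u^\circ$. By another induction, using \eqref{E:join},
\[
u^\bullet\subseteq(u^\circ)^{[(2n+1)^{j(u)}]}.
\]
By the choice of $N$, it follows that $(Z_0,\dots,Z_0)\in s^\bullet\smallsetminus t^\bullet$. Thus $s\leq t$ fails in $\LL_d$ for all $d\geq nN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:crit}]
Let $\LL\coloneqq\prod_{d\geq1}\LL_d$. We begin with a standard independence argument.

\begin{Claim}
$\FL$ embeds into $\LL$.
\end{Claim}

\begin{proof}[Proof of the claim]
Consider the pairs $(n,s\leq t)$, where $n\in\omega$ and $s\leq t$ is an inequality in variables $x_\sigma$, $\sigma\in\{0,1\}^n$, that fails in some lattice. There are countably many such pairs. By Lemma \ref{L:init}, we can assign to each pair its own index $d$ and an evaluation in $\LL_d$ refuting $s\leq t$.

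For $\alpha\in\{0,1\}^\omega$, define $g_\alpha\in\LL$ by letting $g_\alpha(d)$ be the value of $x_{\alpha\restriction n}$ under that evaluation. At unused indices put $g_\alpha(d)\coloneqq\{\emptyset\}$. Finitely many distinct sequences $\alpha$ have distinct restrictions to some $n$. Hence the $g_\alpha$ satisfy only those inequalities that hold in all lattices, so they generate a sublattice freely.
\end{proof}

For $S=(S_d)_d\in\LL$, define
\begin{align*}
\K_S&\coloneqq\mathbb{Q}(\{\A_{d,X}:d\geq1\text{ and }X\in S_d\}),\\
\K^S&\coloneqq\{\A\in\K:\text{for each $d$, all $\tau_d$-traces of $\A$ lie in }S_d\}.
\end{align*}
The class $\K^S$ is axiomatized by universal sentences. It is closed under products, including the empty one, because a trace of a product is a union of traces of the factors. So $\K^S$ is a quasivariety. Both classes increase with $S$, and
\[
\K_{S\lor R}=\K_S\lor\K_R,\qquad \K^{S\land R}=\K^S\cap\K^R,\qquad \K_S\subseteq\K^R\iff S\leq R.
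\]
The first statement follows from (T1), the second from the definition, and the third from (T2) and (T3).

By the third statement, the intervals $I_S\coloneqq[\K_S,\K^S]$ of $\Q(\K)$ are nonempty and pairwise disjoint. By the other two, $\M\in I_S$ and $\M'\in I_R$ imply $\M\lor\M'\in I_{S\lor R}$ and $\M\cap\M'\in I_{S\land R}$. So the union of the $I_S$ is a sublattice of $\Q(\K)$ that maps homomorphically onto $\LL$. Any choice of preimages of the $g_\alpha$ generates a copy of $\FL$.
\end{proof}

\section{Infinitely many constants}\label{S:inf}

The first application of the criterion works for quasivarieties as well as for varieties. It covers $\RGA$.

\begin{Theorem}\label{T:inf}
If a quasivariety $\K\subseteq\GA_C$ contains $\C_D$ for infinitely many $D$, then $\FL$ embeds into $\Q(\K)$. In particular, $\K$ is $\Q$-universal.
\end{Theorem}

\begin{proof}
The downsets of $C$ form a chain, so there is a strictly monotone infinite sequence of downsets $D$ with $\C_D\in\K$. Cut it into consecutive blocks, where the $d$-th block has $2d+2$ terms.

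Fix $d$ and list the $d$-th block as $D_0\supsetneq\dots\supsetneq D_{2d+1}$. Choose $p_i\in D_i\smallsetminus D_{i+1}$ for $0\leq i\leq 2d$. Since the block consists of consecutive terms, for $i\in[d]$ we have:
\begin{equation}\label{E:unique}
\text{$D_i$ is the only term of the whole sequence that contains $p_i$ but not $p_{i-1}$.}
\end{equation}
Put $b_i\coloneqq p_{2d-i}$ for $0\leq i\leq d$. Then $b_0<\dots<b_d$, and these numbers belong to each of $D_1,\dots,D_d$. For $X\subseteq[d]$, let
\[
A_{d,X}\coloneqq\Big\{a\in\prod_{j\in X}\C_{D_j}: a(j)\land b_j=a(k)\land b_j\text{ for all $j<k$ in $X$}\Big\}.
\]
The condition for $j<k$ says that $a(j)$ and $a(k)$ have the same image in $\C_{C\cap[0,b_j)}$. Hence $A_{d,X}$ is the universe of a subalgebra $\A_{d,X}\in\K$ of the product. Restricting tuples to $X$ and to $Y$ proves (T1).

The test $\tau_d$ has variables $x_1,\dots,x_d$. Its premises are $x_1\leq\dots\leq x_d$ and
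\[
\cc_{b_i}\to x_i\approx x_i,\qquad x_i\lor\cc_{p_{i-1}}\approx1\qquad(i\in[d]).
\]
Its equation $\varepsilon_i$ is $x_i\lor\cc_{p_i}\approx 1$. In each of $\C_{D_1},\dots,\C_{D_d}$, the premise $\cc_{b_i}\to x_i\approx x_i$ means that $x_i<b_i$ or $x_i=1$.

(T2): For $i\in[d]$ and $j\in X$, let $a_i(j)\coloneqq1$ if $j<i$, and $a_i(j)\coloneqq b_{i-1}$ if $j\geq i$. Then $a_i\in A_{d,X}$, because $j<i$ implies $b_j\leq b_{i-1}$. The tuple $(a_1,\dots,a_d)$ satisfies the premises, since $b_{i-1}<b_i$ and $p_{i-1}\notin D_j$ for $j\geq i$. The equation $\varepsilon_i$ fails at the coordinate $j$ exactly when $j\geq i$ and $p_i\in D_j$, that is, when $j=i$. So the trace is $X$.

(T3): Let $(a_1,\dots,a_d)$ be a solution of the premises of $\tau_d$ in $\A_{e,X}$, let $Y$ be its trace, and let $i\in Y$. Then $\varepsilon_i$ fails in some factor $\C_D$. In that factor $a_i$ is not $1$, and $p_i\in D$. The premise $x_i\lor\cc_{p_{i-1}}\approx1$ gives $p_{i-1}\notin D$. By \eqref{E:unique}, $D$ is the term $D_i$ of the $d$-th block. Therefore $e=d$, $i\in X$, and $a_i(i)\neq 1$.

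Now let $j\in X$ with $j<i$. From $a_j(i)\leq a_i(i)<1$ and the premises we get $a_j(i)<b_j$. The definition of $A_{d,X}$ then gives $a_j(j)=a_j(i)\neq1$. Since $p_j\in D_j$, the equation $\varepsilon_j$ fails at the coordinate $j$, so $j\in Y$. Thus $Y$ is an initial segment of $X$, and Theorem \ref{T:crit} applies.
\end{proof}

\section{Finitely many constants}\label{S:fin}

In the previous proof, different tests were kept apart by using different constants. When only finitely many constants are available, the shape of the dual forests can do this instead.

\begin{Theorem}\label{T:fin}
If a variety $\V\subseteq\GA_C$ is not shallow and $D(\V)$ is finite, then $\FL$ embeds into $\Q(\V)$.
\end{Theorem}

\begin{proof}
We use the duality of Section \ref{S:godel}. Let $F$ be a forest that is a chain. The number of elements of $F^*$ strictly below $\cc_{q_i}$ is the number of points with label less than $i$. Also, $\cc_{q_j}\neq1$ in $F^*$ exactly when the label $j$ occurs in $F$.

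Now $\V$ is locally finite and not shallow, and there are finitely many labels. So there is a label $m$ such that, for every $n\geq 1$, some chain $F$ with $F^*\in\V$ has at least $n$ points labelled $m$ and a point labelled $m+2$. Pass to a downset and identify consecutive points with equal labels. It follows that $\V$ contains the algebra of the chain labelled
\begin{equation}\label{E:chain}
0,\ 1,\ \dots,\ m-1,\ \underbrace{m,\ \dots,\ m}_{n},\ m+1,\ m+2 .
\end{equation}
Call the labels $m$, $m+1$, and $m+2$ \emph{white}, \emph{grey}, and \emph{black}.

For $X\subseteq[d]$ we define a forest $T_{d,X}$. Start with a chain labelled $0,\dots,m-1$ (empty if $m=0$), and continue it with the white points
\[
a_0<b_1<a_1<\dots<b_d<a_d<s_1<\dots<s_{d+3}.
\]
Then attach the following branches:
\begin{itemize}
\item to each $a_j$, a white child $a_j'$, followed by a grey point and then a black point;
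\item to each $b_j$, a grey child;
\item to each $s_i$ with $i\in X$, a grey child $t_i$;
\item to $s_{d+3}$, a grey child, followed by a black point.
\end{itemize}
Each principal downset of $T_{d,X}$ is a downset of a chain \eqref{E:chain}. Hence $\A_{d,X}\coloneqq T_{d,X}^*$ belongs to $\V$. Since $T_{d,X\cup Y}$ is the union of its downsets $T_{d,X}$ and $T_{d,Y}$, condition (T1) holds.

Let $T_d\coloneqq T_{d,[d]}$. The test $\tau_d$ has a variable $x_U$ for each $U\in T_d^*$. Its premises say that $U\mapsto x_U$ is a homomorphism, and $\varepsilon_i$ is $x_{T_d\smallsetminus\{t_i\}}\approx1$. By duality, the $\tau_d$-traces of an algebra $G^*$ are the sets $\{i:t_i\in f[G]\}$ for morphisms $f\colon G\to T_d$. The inclusion of $T_{d,X}$ in $T_d$ gives (T2). The next claim gives (T3).

\begin{Claim}
Let $f\colon T_{e,X}\to T_d$ be a morphism whose image contains some $t_i$. Then $e=d$, and $t_h$ is in the image if and only if $h\in X$.
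\end{Claim}

\begin{proof}[Proof of the claim]
Call a point a \emph{gate} if it is the last white point below some grey point. Call it a \emph{strong gate} if it is the last white point below some black point. Morphisms preserve both properties. In $T_{d,X}$, the strong gates are the $a_j'$ and $s_{d+3}$. The other gates are the $b_j$ and the $s_j$ with $j\in X$.

Suppose that $f(y)=t_i$. Then $y$ is grey, and it has no black child because $t_i$ is maximal. So the parent of $y$ is some $b_j$, or some $s_j$ with $j\in X$, and $f$ sends this parent to $s_i$. If the parent were $b_j$, then $f(a_j')$ would lie in $\{s_i,s_{i+1},s_{i+2}\}$. This set contains no strong gate, as $i\leq d$. Thus
\begin{equation}\label{E:tips}
f(y)=t_i\quad\text{implies}\quad y=t_j\text{ and }f(s_j)=s_i\text{ for some }j\in X.
\end{equation}

Fix $i$ with $t_i$ in the image. By \eqref{E:tips}, $f$ maps $a_0,b_1,\dots,a_e$ into $\dn s_i$. Each $f(a_h)$ is a strong gate or the parent of one. The only such points of $\dn s_i$ are $a_0,\dots,a_d$. None of these is a gate, whereas each $f(b_h)$ is. So $f(a_0)<f(a_1)<\dots<f(a_e)$, and hence $e\leq d$.

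Next, $f(s_{e+3})$ is a strong gate above $s_i$, so it is $s_{d+3}$. As $f(a_e)\leq a_d$, the points $s_1,\dots,s_{d+3}$ are all images of points among $s_1,\dots,s_{e+3}$. Therefore $e=d$ and $f(s_h)=s_h$ for all $h$. It follows that $f(t_h)=t_h$ for $h\in X$. By \eqref{E:tips}, no other $t_h$ is in the image.
\end{proof}

The result now follows from Theorem \ref{T:crit}.
\end{proof}

\section{Shallow varieties}\label{S:shallow}

It remains to prove the second half of the dichotomy.

\begin{Theorem}\label{T:shallow}
Every subquasivariety of a shallow variety $\V\subseteq\GA_C$ is finitely axiomatizable relative to $\V$.
\end{Theorem}

We deduce this from a well-quasi-ordering of finite structures, a strategy familiar from Fine's work on modal logic \cite{Fi}. An infinite sequence $a_0,a_1,\dots$ in a quasi-order is \emph{bad} if $a_i\nleq a_j$ whenever $i<j$. A \emph{well-quasi-order} (wqo) is a quasi-order without bad sequences. We also use Nash-Williams' \emph{better-quasi-orders} (bqo). Only the following standard facts are needed \cite{NW,Pe}.
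\begin{enumerate}[(W1)]
\item Finite products and finite unions of wqos are wqos. Each subset $E$ of a wqo has a finite subset $E_0$ such that every member of $E$ lies above a member of $E_0$.
\item Every bqo is a wqo. Well-orders and finite disjoint unions of bqos are bqos. The downsets of a bqo form a bqo under inclusion.
\item Let $g\colon P\to Q$ be a map such that $g(a)\leq g(b)$ implies $a\leq b$. If $Q$ is a wqo (a bqo), then so is $P$.
\end{enumerate}

Let $v$ and $w$ be finite words over a well-ordered set $W$. Write $v\wle w$ if there is an order preserving surjection $g$, from the positions of $w$ to those of $v$, such that $v(g(i))\leq w(i)$ for all $i$. The empty word is related only to itself.

The next lemma is a gap-condition statement of the kind proved by K\v{r}\'{\i}\v{z} \cite{Kr}. Its proof is a minimal bad sequence argument in the same spirit.

\begin{Lemma}\label{L:words}
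The relation $\wle$ is a wqo.
\end{Lemma}

\begin{proof}
Add a new least letter $*$. Extend $\wle$ to words containing $*$ by requiring in addition that $v(g(i))=*$ only if $w(i)=*$. An \emph{arch} is a word $aub$, where $a,b\in W\cup\{*\}$ and $u$ is a word over $W$ whose letters are all at least $\max\{a,b\}$. Since ${*}v{*}\wle{*}w{*}$ implies $v\wle w$ for words over $W$, it suffices to show that the arches form a wqo.

Write each arch $w$ of length at least three as $w=aumu'b$, where $m$ is a least interior letter. Its \emph{halves} $w^{l}\coloneqq aum$ and $w^{r}\coloneqq mu'b$ are shorter arches. Each has first letter at least $a$ and last letter at least $b$. We use two observations.
\begin{enumerate}[(a)]
\item If $v^{l}\wle w^{l}$ and $v^{r}\wle w^{r}$, then $v\wle w$. This is because the two surjections preserve end positions, so they can be glued.
\item Let $v$ be an arch whose first letter is at most $a$ and whose last letter is at most $b$. If $v\wle w^{l}$ or $v\wle w^{r}$, then $v\wle w$. In the first case, send the positions of $u'b$ to the last position of $v$. The letter there is at most $b$, and it is not $*$, since the position of $m$ is sent to it. The second case is symmetric.
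\end{enumerate}

Call a sequence of arches \emph{steady} if its first letters are nondecreasing and so are its last letters. Every infinite sequence has a steady subsequence. Suppose that a bad sequence exists. Choose $w_0,w_1,\dots$ recursively, taking $w_n$ as short as possible subject to $w_0,\dots,w_n$ beginning a steady bad sequence. The result is steady and bad. Only finitely many $w_n$ have length two, since words of length two form a wqo.

We show that the halves of the remaining $w_n$ form a wqo. If not, by thinning a bad sequence we find a steady bad sequence $v_0,v_1,\dots$ in which $v_i$ is a half of $w_{n_i}$ and $n_0<n_1<\cdots$. Then
\[
w_0,\dots,w_{n_0-1},v_0,v_1,\dots
\]
is steady, and it is bad by (b). This contradicts the choice of $w_{n_0}$.

By (W1), there are $i<j$ with $w_i^{l}\wle w_j^{l}$ and $w_i^{r}\wle w_j^{r}$. Then $w_i\wle w_j$ by (a), a contradiction.
\end{proof}

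Fix $k$. A \emph{tree} is defined like a forest with exactly one root, except that its labels lie in $\{-1,0,\dots,k\}$ and the root may have any label. Morphisms are defined as before, and trees are considered up to isomorphism. The \emph{immediate subtrees} of a tree are the trees $\up s$, where $s$ is a child of the root.

Write $S\preceq T$ if there is a morphism from $T$ to $S$. For \emph{pointed} trees, write $(S,x)\preceq(T,y)$ if some such morphism sends $y$ to $x$. The same notation applies to forests.

Let $\R_0$ consist of the trees whose labels exceed that of the root by at most one. Let $\R_{n+1}$ consist of the trees whose immediate subtrees all lie in $\R_n$.

\begin{Lemma}\label{L:trees}
For every $n$, the relation $\preceq$ is a bqo on $\R_n$ and a wqo on the pointed members of $\R_n$.
\end{Lemma}

\begin{proof}
We argue by induction on $n$. For $T\in\R_0$, let $\delta(T)\in\{1,2,\dots,\infty\}$ be the least distance from the root to a point with a larger label.

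\begin{Claim}\label{Cl:delta}
If $S,T\in\R_0$ have the same root label and $\delta(S)\leq\delta(T)$, then $S\preceq T$.
\end{Claim}

\begin{proof}[Proof of the claim]
If $\delta(T)=\infty$, send all of $T$ to the root of $S$. Otherwise, let $r\coloneqq\delta(S)$, and let $u_0<\dots<u_r$ be a shortest path in $S$ from the root to a point with a larger label. If a point of $T$ has the root label and lies at distance $j$ from the root, send it to $u_{\min\{j,r-1\}}$. Send the other points to $u_r$. A point of $T$ that has a child with a larger label lies at distance at least $r-1$ from the root. So it is sent to $u_{r-1}$, and the map is a morphism.
\end{proof}

By the claim, (W2), and (W3), $\R_0$ is a bqo.

Now let $T\in\R_0$ and $y\in T$, and let $i$ be the root label. Read the values $\delta(\up s)$ as $s$ ascends $\dn y$. This gives one word for the points labelled $i$ and another, possibly empty, for those labelled $i+1$.

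Suppose that a pointed member $(S,x)$ of $\R_0$ has the same root label, and that its two words are $\wle$-below the corresponding words of $(T,y)$. Then there is an order and label preserving surjection $g\colon\dn y\to\dn x$ with $\delta(\up g(s))\leq\delta(\up s)$ for all $s\leq y$. Claim \ref{Cl:delta} provides morphisms $f_s\colon\up s\to\up g(s)$. For $t\in T$, put $f(t)\coloneqq f_s(t)$, where $s$ is the greatest point of $\dn t\cap\dn y$. Then $f$ is a morphism extending $g$, so $(S,x)\preceq(T,y)$. By Lemma \ref{L:words}, (W1), and (W3), this settles the case $n=0$.

Assume the lemma for $n$. For $T\in\R_{n+1}$, consider the downset
\[
I(T)\coloneqq\{R\in\R_n:\text{no immediate subtree $T'$ of $T$ satisfies }T'\preceq R\}.
\]
Suppose that $S,T\in\R_{n+1}$ have the same root label and that $I(S)\subseteq I(T)$. Each immediate subtree of $T$ lies outside $I(T)$, hence outside $I(S)$. So it has a morphism to an immediate subtree of $S$. Combining these morphisms and sending root to root gives $S\preceq T$. By (W2) and (W3), $\R_{n+1}$ is a bqo.

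In particular, the members of $\R_{n+1}$ pointed at the root form a wqo. If $y$ is not the root of $T$, let $T_y$ be the immediate subtree containing it. Suppose that $S\preceq T$ and $(S_x,x)\preceq(T_y,y)$. Using the second morphism on $T_y$ and the first elsewhere, we get $(S,x)\preceq(T,y)$. The induction hypothesis, (W1), and (W3) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:shallow}]
We may assume that $\V$ is nontrivial. Let $N$ witness that it is shallow. By \eqref{E:live}, $D(\V)$ has at most $N+2$ elements, so the duality of Section \ref{S:godel} applies.

Let $F^*\in\V$, and let $s\leq t$ in $F$ with $\ell(t)\geq\ell(s)+2$. The chain $(\dn t)^*$ belongs to $\V$. In it, $\cc_{q_{\ell(s)+2}}\neq1$, and at least $|\dn s|$ elements lie strictly below $\cc_{q_{\ell(s)+1}}$. Hence $|\dn s|\leq N$. In other words, $\up s\in\R_0$ whenever $|\dn s|>N$.

Adding a new root labelled $-1$ therefore turns $F$ into a member of $\R_{N+1}$. Morphisms between the resulting trees restrict to morphisms between the forests. By Lemma \ref{L:trees}, the pointed forests $(F,x)$ with $F^*\in\V$ form a wqo.

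For such a pair, let $\rho(F,x)$ be the quasiequation that holds in $\A$ exactly when every homomorphism $F^*\to\A$ sends $F\smallsetminus\up x$ to $1$. Its premises are the operation tables of $F^*$.

If $(F,x)\preceq(G,y)$, then $\rho(F,x)$ implies $\rho(G,y)$. To see this, let $f\colon G\to F$ be a morphism with $f(y)=x$, and let $h\colon G^*\to\A$ be a homomorphism into a model of $\rho(F,x)$. Then $h$ sends $f^{-1}[F\smallsetminus\up x]$ to $1$. This downset omits $y$, so it is contained in $G\smallsetminus\up y$. Hence $h(G\smallsetminus\up y)=1$.

Next, consider any quasiequation, with conclusion $\varphi\approx\psi$. Its variables and premises present a finite algebra $F^*$ in $\V$. Let $U\in F^*$ be the value of $\varphi\leftrightarrow\psi$. A member $\A$ of $\V$ satisfies the quasiequation exactly when every homomorphism $F^*\to\A$ sends $U$ to $1$. Since $U=\bigcap_{x\notin U}(F\smallsetminus\up x)$, the quasiequation is equivalent in $\V$ to the set $\{\rho(F,x):x\notin U\}$.

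Thus every subquasivariety of $\V$ is axiomatized relative to $\V$ by quasiequations of the form $\rho(F,x)$. By (W1), finitely many of them imply the rest.
\end{proof}

\section{Passive structural completeness}\label{S:psc}

The structurally complete extensions of $\mathbf{RG}$ and of rational product logic $\mathbf{RP}$ are hereditarily structurally complete \cite[Cor.~6.5 and Thm.~8.2]{GHMS}. Their lattices of extensions are therefore distributive. Passive structural completeness has no such effect. For $\mathbf{RP}$, the next result strengthens \cite[Thm.~5.4]{GHMS}.

\begin{Theorem}
Each of $\mathbf{RG}$ and $\mathbf{RP}$ has a PSC extension with the same theorems that is algebraized by a $\Q$-universal quasivariety.
\end{Theorem}

\begin{proof}
Let $\V$ be $\RGA$ or $\RPA$. Let $\bm Z$ be its zero-generated free algebra, namely the G\"odel or product chain on the rationals in $[0,1]$ with $\cc_q$ interpreted as $q$. In both cases $\bm Z$ generates $\V$ as a variety \cite[Prop.~5.5 and Thm.~7.2]{GHMS}. We first find tests and algebras in $\V$ that satisfy (T1)--(T3) and for which the set of $\tau_d$-traces of $\bm Z$ is $\{\emptyset\}$.

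For $\RGA$, the data in the proof of Theorem \ref{T:inf} will do, because the only solution of their premises in $\bm Z$ is $(1,\dots,1)$.

For $\RPA$, we adapt the square roots used in \cite[Sec.~5]{GHMS}. Choose distinct primes $p_{d,i}$ for $d\geq1$ and $i\in[d]$. Let $\A_{d,X}$ consist of the zero tuple and all $a\in(0,1]^X$ such that, for each $j\in X$, either $a(j)$ or $a(j)\sqrt{p_{d,j}}$ is rational. This is a subalgebra of a power of the standard rational product chain on $[0,1]$, and (T1) holds by restriction. The test $\tau_d$ has the single premise
\[
(z\to0)\lor\bigvee_{i\in[d]}\big(z^2\leftrightarrow\cc_{1/p_{d,i}}\big)\approx1,
\]
and $\varepsilon_i$ results from it by deleting the disjunct indexed by $i$. Zero is always a solution, with empty trace, and it is the only solution in $\bm Z$. A nonzero solution exists in $\A_{e,X}$ exactly when $e=d$ and $X\neq\emptyset$. It is then $(1/\sqrt{p_{d,j}})_{j\in X}$, and its trace is $X$. So (T2) and (T3) hold.

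In both cases, $\A_{d,X}\times\bm Z$ has the same traces as $\A_{d,X}$, and these products again satisfy (T1). By Theorem \ref{T:crit}, the quasivariety $\M$ that they generate is $\Q$-universal. Since $\bm Z$ is a quotient of each generator, $\M$ generates $\V$ as a variety. So the corresponding extension has no new theorems.

Finally, consider a passive rule of this extension. Its premises cannot be satisfied in $\bm Z$, since a solution would give a substitution of constants turning them into theorems. Hence they cannot be satisfied in any $\A_{d,X}\times\bm Z$. The rule is therefore valid in $\M$, and the extension is PSC.
\end{proof}

\end{document}
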